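\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{\large\textbf{An Elementary Proof of the Persistence and Extinction Criteria for a Benthic-Drift Model with Strong Allee Effect}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The extinction, persistence and multiplicity criteria of Wang and Shi for a benthic-drift population with a strong Allee effect are derived from the scalar maximum principle, one monotone iteration and a shooting argument. No Lyapunov function, compactness of orbits or fixed point index is used. Global extinction is obtained without the compactness hypothesis that they conjectured to be unnecessary. An example shows that the second positive steady state must be allowed a discontinuous benthic component.
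\end{abstract}

\noindent\textbf{Keywords}: Benthic-drift model; strong Allee effect; extinction; bistability; discontinuous steady state

\section{Introduction}
Many stream organisms reproduce on the river bed and travel only while suspended in the current. Benthic-drift models describe this life cycle by coupling a reaction-diffusion-advection equation to an ordinary differential equation at each point of the bed \cite{Lutscher,Pachepsky}. For logistic growth, a net reproductive rate decides whether the population survives \cite{Huang}. More recent work treats threshold dynamics \cite{WZ} and asymptotic profiles of steady states \cite{QNZ}.

With a strong Allee effect, survival also depends on the initial population. The main result of Wang and Shi \cite{WS} sorts the dynamics by the rate $\mu$ at which individuals leave the bed:
\begin{enumerate}
\item For large $\mu$, every population dies out \cite[Theorem 4.1, Corollary 4.2]{WS}.
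\item For small $\mu$, small populations die out, large ones persist, and there are at least two positive steady states \cite[Proposition 4.3, Theorem 4.7]{WS}.
\item For intermediate $\mu$, a closed river has at least two positive steady states under an explicit condition that limits the advection \cite[Theorem 4.8]{WS}.
\end{enumerate}
Their proof of extinction combines a Lyapunov function, the Kuratowski measure of noncompactness and LaSalle's principle. Persistence and multiplicity are deduced from the theory of monotone parabolic systems and Amann's three-solution theorem \cite[Theorem 14.2]{Amann}. (Our numbering and comments refer to the arXiv text of \cite{WS}. We have not compared it with the journal version.)

In this paper we prove all three statements without these tools, and without using any result of \cite{WS}. Extinction follows from one exponential barrier, which also proves the conjecture stated after \cite[Corollary 4.2]{WS}. For small $\mu$, each point of the bed can sustain itself, so every short interval carries its own steady state. For intermediate $\mu$, the second steady state is found by shooting.

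One point in the statements needs care. Amann's theorem requires a completely continuous map, and the benthic equation does not in general provide one. In fact the multiplicity claims in 2 and 3 are false if the benthic density must be continuous (Proposition \ref{example}). We prove them for bounded measurable benthic densities, as is usual for reaction-diffusion-ODE systems \cite{Cygan}. Under the compactness hypothesis of \cite{WS}, every such positive steady state is continuous.

Several ideas are borrowed. The weight $e^{qx/d}$ and the lower solutions giving the large steady state come from \cite{WS}, and monotone iteration is classical \cite{Amann,Sattinger}. Steady states that change branch on a small set were constructed in \cite{Cygan} by a contraction argument. Shooting across a change of branch appears in \cite{MNT,MTH}. Lemma \ref{select} adapts Bressan's idea of placing discontinuities where solutions must cross them transversally \cite{Bressan}.

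Section 2 states the model and puts it in a normal form. Section 3 contains three short lemmas, and Section 4 proves the main results. Section 5 gives the example, which the proofs do not use, and Section 6 concludes.

\section{Model}
The drift density $u$ and the benthic density $v$ satisfy
\begin{equation}\label{model}
\begin{cases}
u_t=du_{xx}-qu_x+a(x)\mu v-(\sigma+m_1)u, & 0<x<L,\\
v_t=vg(x,v)-(m_2+\mu)v+\sigma u/a(x), & 0\le x\le L,\\
du_x-qu=b_uqu, & x=0,\\
du_x-qu=-b_dqu, & x=L,
\end{cases}
\end{equation}
with continuous initial data $u_0,v_0\ge0$. Here $a=A_b/A_d$ is the ratio of the cross-sectional areas of the two zones. We use the hypotheses of \cite{WS} in the following form.
\begin{enumerate}
\item[(A)] $a\in C[0,L]$ is positive, $d,\mu,\sigma>0$, and $q,m_1,m_2,b_u,b_d\ge0$.
\item[(g)] $g$ is continuous in $x$, $C^1$ in $v\ge0$, and bounded above. There are numbers $0<h(x)<s(x)<M$ such that $g(x,\cdot)$ is strictly increasing on $[0,s(x)]$, non-increasing on $[s(x),\infty)$, zero at $h(x)$, and negative on $[M,\infty)$.
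\end{enumerate}
Let $g_{max}$ and $g_{min}$ be the supremum and infimum of $g(x,s(x))$, and put
\[
\alpha=\frac qd,\quad k=\sigma+m_1,\quad c=m_2+\mu,\quad c_*=m_2+\frac{m_1\mu}{k},\quad \beta=c-c_*=\frac{\mu\sigma}{k}.
\]
The three ranges of $\mu$ in \cite{WS} can be written as
\[
(H1)\ \ g_{max}<c_*,\qquad (H2)\ \ c_*<g_{min}<c,\qquad (H3)\ \ c<g_{min}.
\]

Substitute $u=e^{\alpha x}w$ and $v=\rho(x)z$, where $\rho=ke^{\alpha x}/(\mu a)$. Then \eqref{model} becomes
\begin{equation}\label{wz}
w_t=dw_{xx}+qw_x+k(z-w),\qquad z_t=\beta\,(w-H(x,z)),
\end{equation}
with $dw_x=b_uqw$ at $x=0$ and $dw_x=-b_dqw$ at $x=L$, where
\begin{equation}\label{H}
H(x,y)=\frac y\beta\bigl(c-g(x,\rho y)\bigr)=y+\frac y\beta\bigl(c_*-g(x,\rho y)\bigr).
\end{equation}
We pass freely between $(u,v)$ and $(w,z)$. A solution means a non-negative continuous solution that is classical for $t>0$. Our estimates apply to any such solution; for local existence see \cite{MS}.

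\section{Basic properties of steady states}
Let $w=Kz$ be the solution of $-dw''-qw'+kw=kz$ with the boundary conditions of \eqref{wz}. By Sturm--Liouville theory and the maximum principle,
\[
Kz(x)=\int_0^LG(x,\xi)z(\xi)\,d\xi,
\]
where $G$ is continuous and positive on $[0,L]^2$ and $G_x$ is bounded. Moreover $K1\le1$, with equality if $b_u=b_d=0$.

A \emph{steady state} is a bounded measurable $z\ge0$, together with $w=Kz$, such that
\begin{equation}\label{ss}
H(x,z(x))=Kz(x)\qquad\text{for all }x\in[0,L].
\end{equation}
Thus $u\in W^{2,\infty}(0,L)$ satisfies the boundary conditions, the drift equation holds almost everywhere, and the benthic equation holds everywhere. If $v$ is continuous, the steady state is classical. Unless $z=0$ almost everywhere, both $w$ and $z$ are positive at every point, and we call the steady state \emph{positive}.

\begin{lemma}\label{cont}
Let $F(x,v)$ be continuous in $x$, and let $v_-\ge0$ be a continuous function. Suppose that on $(v_-(x),\infty)$ the function $F(x,\cdot)$ passes from negative to positive values only once, being negative just before $\zeta(x)$ and positive just after. Then $\zeta$ is continuous.
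\end{lemma}
\begin{proof}
For small $\ep>0$, the inequalities $F(x,\zeta(x_0)-\ep)<0<F(x,\zeta(x_0)+\ep)$ hold at $x_0$, hence near $x_0$. They give $|\zeta(x)-\zeta(x_0)|<\ep$.
\end{proof}

In particular $h$ is continuous, and so is the first root of $g(x,\cdot)=\gamma$ whenever $0\le\gamma<g_{min}$. The compactness hypothesis of \cite{WS} is
\begin{equation}\label{compact}
\sup_{x,v}\,\partial_v\bigl(vg(x,v)\bigr)<c .
\end{equation}
We never assume it. When it holds, $v(c-g(x,v))-\sigma u(x)/a(x)$ is strictly increasing in $v$, so every positive steady state is continuous by Lemma \ref{cont}.

Fix any $\delta\in(0,\min h/\rho)$ and put $R=M/\min\rho$. On $\{v<h(x)\}$ the function $g$ is negative, and it is jointly continuous because it is monotone in $v$. So \eqref{H} gives a constant $\theta>1$ with
\begin{equation}\label{sign}
H(x,y)\ge\theta y\quad(0\le y\le\delta),\qquad H(x,y)>y\quad(y\ge R).
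\end{equation}

\begin{lemma}\label{bound}
Every positive steady state satisfies $g(x,v(x))\ge c_*$ at some point, and $z<R$ at every point.
\end{lemma}
\begin{proof}
If $z<\max w$ everywhere, then $w=Kz<\max w$ everywhere, which is absurd. So $z(x_0)\ge\max w\ge H(x_0,z(x_0))$ for some $x_0$. There $g\ge c_*$ by \eqref{H}, and $z(x_0)<R$ by \eqref{sign}. Hence $H(x,z)=w<R$ everywhere, and \eqref{sign} gives $z<R$.
\end{proof}

The function $H$ is measurable in $x$ and continuous in $y$. We use the standard fact that the first and last roots of such a function, in a compact interval with measurable endpoints, are measurable in $x$.

\begin{lemma}\label{iter}
Let $0\le\underline z\le\overline z$ be bounded and measurable, with $H(x,\underline z)\le K\underline z$ and $H(x,\overline z)\ge K\overline z$. Then there is a largest steady state below $\overline z$, and it lies above $\underline z$.
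\end{lemma}
\begin{proof}
For $0\le z\le\overline z$, let $Tz(x)$ be the largest $y\in[0,\overline z(x)]$ with $H(x,y)\le Kz(x)$. The map $T$ preserves order. Since $H(x,0)\le Kz\le H(x,\overline z)$, we have $H(x,Tz)=Kz$. Hence $T^n\overline z$ decreases to a function that satisfies \eqref{ss}, by dominated convergence. If $0\le z\le\overline z$ and $H(x,z)\le Kz$, then $z\le Tz$, so $z\le T^n\overline z$ for all $n$.
\end{proof}

Taking $\overline z=R$ and using Lemma \ref{bound}, we obtain a \emph{maximal steady state} $(w^*,z^*)$. It lies above every positive steady state and above every lower solution $\underline z\le R$.

\section{Persistence and extinction}
Conditions (A) and (g) are assumed throughout.

\subsection{Extinction}
\begin{theorem}\label{ext}
\begin{enumerate}
\item If $(H1)$ holds, then \eqref{model} has no positive steady state, and every solution tends to zero exponentially, uniformly in $x$.
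\item For all parameter values, no positive steady state has $v<h$ everywhere, and every solution with $w_0,z_0<\min h/\rho$ tends to zero in the same way.
\end{enumerate}
\end{theorem}
\begin{proof}
The claims about steady states follow from Lemma \ref{bound}. Choose a constant $C$ with $w_0,z_0<C$, and in part 2 also $C<\min h/\rho$. Then $H(x,y)\ge\theta y$ on $[0,C]$ for some $\theta>1$. This follows from \eqref{H} in part 1, and from \eqref{sign} with $\delta=C$ in part 2. Take $\ep\in(0,k)$ so small that $\gamma=k/(k-\ep)$ satisfies $\beta(\theta-\gamma)>\ep$.

As long as $z\le Ce^{-\ep t}$, the maximum principle for the $w$-equation gives $w\le\gamma Ce^{-\ep t}$. At a first contact of $z$ with $Ce^{-\ep t}$ we would therefore have
\[
-\ep z\le z_t\le\beta(\gamma-\theta)z<-\ep z .
\]
So there is no contact, and both bounds hold for all $t$.
\end{proof}

Part 1 does not need \eqref{compact}, as conjectured in \cite{WS}. If $b_d\ge1$, positive constants are upper solutions for the boundary conditions of $u$ itself. The proof then also works with the factor $e^{\alpha x}$ omitted from $w$ and $\rho$, which gives the second case of \cite[Proposition 4.3]{WS}. For any parameters, the contact argument with $\ep=0$ and $C>R$ shows that all solutions are bounded.

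\subsection{Persistence}
Under $(H3)$, let $v_1(x)$ be the first root of $g(x,\cdot)=c$, and put $z_1=v_1/\rho$. Then $z_1$ is continuous, $\delta<z_1<R$, and $H(x,z_1)=0$. The function $Kz_1$ is the one called $w_1$ in \cite{WS}.

\begin{theorem}\label{small}
Suppose that $(H3)$ holds. Then the set
\[
\Sigma_1=\{(u,v):\ u\ge e^{\alpha x}Kz_1,\ v\ge v_1\}
\]
is positively invariant. The maximal steady state is continuous and belongs to $\Sigma_1$. There are also uncountably many other positive steady states.
\end{theorem}
\begin{proof}
For each $x$ we have $z_t\ge-\beta H(x,z)$, and $z_1(x)$ is an equilibrium of the corresponding scalar ODE. So the inequality $z\ge z_1$ is preserved. The maximum principle for the $w$-equation then preserves $w\ge Kz_1$.

Since $H(x,z_1)=0\le Kz_1$, we have $z^*\ge z_1$ and $w^*\ge Kz_1$. For $v\ge v_1(x)$, the function $v(c-g(x,v))$ is non-positive up to the last root of $g(x,\cdot)=c$ and strictly increasing afterwards. It therefore crosses the positive level $\sigma u^*(x)/a(x)$ only at $v^*(x)$, and $v^*$ is continuous by Lemma \ref{cont}.

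Finally, let $E\subset[0,L]$ be an interval with $0<|E|\le(\theta-1)\delta/(R\max G)$. Put
\[
(\underline z,\overline z)=(z_1,R)\ \text{ on }E,\qquad(\underline z,\overline z)=(0,\delta)\ \text{ off }E.
\]
Then $H(x,\underline z)=0\le K\underline z$. Also $K\overline z\le R$ and $K\overline z\le\delta+R|E|\max G\le\theta\delta$, so $K\overline z\le H(x,\overline z)$ by \eqref{sign}. Lemma \ref{iter} gives a positive steady state with $\{z>\delta\}=E$. Intervals of different lengths give different steady states.
\end{proof}

We turn to the intermediate range. If $g_{min}>c_*$, let $v_3(x)<v_4(x)$ be the first and last roots of $g(x,\cdot)=c_*$.

\begin{theorem}\label{mid}
Suppose that $b_u=b_d=0$, that $g_{min}>c_*$ (as is the case under $(H2)$), and that
\begin{equation}\label{gap}
\kappa_0:=\max v_3/\rho<\inf v_4/\rho=:\kappa_1.
\end{equation}
Then the inequalities $w,z>\kappa_0$ are preserved in time, and \eqref{model} has at least two positive steady states.
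\end{theorem}

For constant $a$, \eqref{gap} is the condition $\max e^{-\alpha x}v_3<\inf e^{-\alpha x}v_4$ of \cite{WS}, and it holds whenever $e^{qL/d}<\inf v_4/\max v_3$. By \eqref{H}, condition \eqref{gap} gives
\begin{equation}\label{band}
H(x,y)\le y\qquad(\kappa_0\le y\le\kappa_1).
\end{equation}
Note that $\delta<\kappa_0<\kappa_1<R$. Put $\kappa=(\kappa_0+\kappa_1)/2$ and $\eta=\frac13\min\{\delta,\kappa-\kappa_0\}$.

To shoot, we must solve $H(x,z)=w$ for $z$. Under \eqref{compact} the next lemma is immediate, with $Z(x,\cdot)$ the inverse of $H(x,\cdot)$ truncated at $0$ and $R$. In general we choose a root that jumps only across curves too steep for $w$ to follow.

\begin{lemma}\label{select}
Under the hypotheses of Theorem \ref{mid}, there is a function $Z:[0,L]\times\R\to[0,R]$, measurable in $x$, with the following properties.
\begin{enumerate}
\item $Z(x,y)\le y/\theta$ for $0\le y\le\eta$, and $Z(x,y)\ge y$ for $|y-\kappa|\le\eta$.
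\item Let $w=Kz$ with $0\le z\le R$. For almost every $x$, all limit points of $Z(x,y)$ as $y\to w(x)$, and $Z(x,w(x))$ itself, lie in one interval on which $H(x,\cdot)\equiv w(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau(x)$ be $\eta$ times the fractional part of $Nx$, where $\eta N>RL\sup|G_x|$. Take a dense sequence $(r_n)$ in $\R$ with $r_1=\kappa_0$ and $r_2=2\eta$, and put $\ell_n=r_n+\tau(x)$.

Given $(x,y)$, define nested compact intervals $I_n=I_n(x,y)$, starting from $I_0=[0,R]$. Consider the roots of $H(x,\cdot)=\ell_n$ in $I_{n-1}$. If $\ell_n<y$, discard everything to the left of the last root. If $\ell_n>y$, discard everything to the right of the first root. If $\ell_n=y$ or there is no root, discard nothing. Put $I(x,y)=\bigcap_nI_n$ and $Z(x,y)=\min I(x,y)$.

Let $0\le y\le R$. By induction, $H(x,\min I_n)\le y\le H(x,\max I_n)$. Hence on $I_n$ we have $H\ge\ell_n$ if $\ell_n<y$, and $H\le\ell_n$ if $\ell_n>y$. The levels $\ell_n$ are dense, so
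\begin{equation}\label{root}
H(x,\cdot)\equiv y\quad\text{on }I(x,y).
\end{equation}

1. We have $\eta<\ell_2<\delta<\kappa_0\le\ell_1<\kappa-\eta$. If $0\le y\le\eta$, then $I_2$ runs from $0$ to the first root of $H=\ell_2$. So $Z\le\delta$, and $y=H(x,Z)\ge\theta Z$ by \eqref{sign}. If $|y-\kappa|\le\eta$, then $I_1$ starts at the last root of $H=\ell_1$, so $Z\ge\kappa_0$ by \eqref{band}. Then either $Z>\kappa_1>y$, or $y=H(x,Z)\le Z$ by \eqref{band}.

2. Since $|w'|<\eta N$, the function $w-\tau$ is strictly decreasing between consecutive jumps of $\tau$. So for all but countably many $x$, the value $w(x)$ differs from every $\ell_n$. For such $x$ and each $n$, we have $I_n(x,y)=I_n(x,w(x))$ when $y$ is near $w(x)$. The limit points therefore lie in $I(x,w(x))$, and \eqref{root} applies because $0\le w\le R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mid}]
Let $w_0,z_0>\kappa_0$. As long as $z\ge\kappa_0$, the maximum principle gives $w>\kappa_0$. At a first contact of $z$ with $\kappa_0$, \eqref{band} would give $z_t>0$, which is impossible. This proves the invariance.

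Since $K1=1$, the constant $\kappa_1$ is a lower solution by \eqref{band}, and so $w^*\ge\kappa_1$. It remains to find a positive steady state with $\min w\le\kappa$.

For $j\ge2$, let $Z_j(x,\cdot)$ be the piecewise linear interpolant of $Z(x,\cdot)$ at the multiples of $\eta/j$. It takes values in $[0,R]$ and is Lipschitz uniformly in $x$. It satisfies $Z_j\le y/\theta$ on $[0,\eta]$, and $Z_j\ge y$ for $|y-\kappa|\le\eta/2$. The problem
\begin{equation}\label{ivp}
d\,(e^{\alpha x}W')'=ke^{\alpha x}\bigl(W-Z_j(x,W)\bigr),\qquad W(0)=p,\quad W'(0)=0,
\end{equation}
has a unique solution $W_p\in W^{2,\infty}(0,L)$, which depends continuously on $p$ in $C^1[0,L]$. We have $W_0\equiv0$. The sign of the right side of \eqref{ivp} gives three facts.
\begin{enumerate}
\item[(a)] If $p>0$ and $\max W_p\le\eta$, then $W_p$ increases and $W_p'(L)>0$. This covers all small $p>0$.
\item[(b)] If $p>R$, then $W_p$ increases, so $\min W_p>\kappa$.
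\item[(c)] If $\min W_p=\kappa$, then $W_p'(L)\le0$. Indeed, let $x_0$ be the last minimum point. If $x_0<L$, then $W_p'(x_0)=0$, and \eqref{ivp} gives $W_p\le\kappa$ just to the right of $x_0$, a contradiction. So $x_0=L$.
\end{enumerate}
By (b) there is a least $p_*>0$ with $\min W_{p_*}=\kappa$. By (a), (c) and the intermediate value theorem, $W_p'(L)=0$ for some $p\in(0,p_*]$. Call this solution $w_j$ and put $z_j=Z_j(x,w_j)$. Then
\[
w_j=Kz_j,\qquad \min w_j\le\kappa,\qquad\max w_j>\eta .
\]

Along a subsequence, $z_j\to z$ weakly in $L^2$ with $0\le z\le R$, and hence $w_j\to w=Kz$ uniformly. Each $z_j(x)$ is a convex combination of two values $Z(x,y)$ with $|y-w_j(x)|\le\eta/j$. So for almost every $x$, both $\liminf z_j(x)$ and $\limsup z_j(x)$ lie in the interval of Lemma \ref{select}, part 2. By Fatou's lemma, $z$ lies between them almost everywhere. Thus $H(x,z)=w$ almost everywhere. On the remaining null set, redefine $z(x)$ as a root of $H(x,\cdot)=w(x)$ in $[0,R]$. This steady state is positive because $\max w\ge\eta$. It is not the maximal one because $\min w\le\kappa<\kappa_1$.
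\end{proof}

\section{An example}
We show that the second steady state in Theorems \ref{small} and \ref{mid} cannot be required to be continuous. Let $0<b<1/2$, and take
\begin{equation}\label{par}
\begin{gathered}
a=1,\quad m_1=\sigma,\quad m_2=b_u=b_d=0,\quad\mu=2b(1-b),\\
g(v)=b(1-b)+(1-v)(v-b).
\end{gathered}
\end{equation}
Then (g) holds with $s=(1+b)/2$, and $c_*=\beta=b(1-b)$, $v_3=b$, $v_4=1$. Condition $(H3)$ holds for $b<1/5$, and $(H2)$ holds for $b>1/5$. Choose $q>0$ so small that $e^{-\alpha L}\ge s$. Then \eqref{gap} holds as well.

\begin{proposition}\label{example}
For these parameters, \eqref{model} has at most one positive steady state with $v\in C[0,L]$.
\end{proposition}
\begin{proof}
Put $Q(v)=v(v-b)(v-1)$ and $P(v)=\beta v+Q(v)$. Such a steady state has $u\in C^2[0,L]$ and
\[
\sigma u=P(v),\qquad du''-qu'=2Q(v),\qquad\int_0^LQ(v)\,dx=0 .
\]
Since $P'(v)=(v-b)(3v-2+b)$, the cubic $P$ has a local maximum at $b$ and a local minimum at $b'=(2-b)/3\in(b,1)$.

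Suppose that $v<b$ somewhere. By the integral identity this cannot hold on all of $(0,L)$. So there is an interior point $x_0$ with $v(x_0)=b$ and $v<b$ immediately to one side. Then $u$ has a local maximum at $x_0$. But $u'(x_0)=0$ and $(e^{-\alpha x}u')'>0$ on that side, so $u>u(x_0)$ there, a contradiction. Hence $v\ge b$.

A positive constant $u$ violates the boundary conditions, so $v\not\equiv b$. The integral identity then gives $v\ge1$ somewhere. At an interior point with $v=b'$, the function $u$ would have a local minimum, although $Q(b')<0$. Hence $v\ge b'$ everywhere.

At a minimum point $x_1$ of $w$ we have $w'=0$ and $w''\ge0$. So $Q(v(x_1))\ge0$, and $v(x_1)\ge1$. Consequently $P(v(x))\ge e^{-\alpha L}P(v(x_1))\ge s\beta$ for all $x$. As $P(v)\le\beta v$ on $[b,1]$, it follows that $s\le v\le v^*$. Since $K$ is symmetric for the weight $e^{\alpha x}$,
\[
0=\beta\int_0^Le^{\alpha x}(z^*Kz-zKz^*)\,dx=\int_0^Le^{\alpha x}zz^*\bigl(g(v^*)-g(v)\bigr)\,dx .
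\]
Because $g$ is strictly decreasing on $[s,\infty)$, we conclude that $v=v^*$ almost everywhere.
\end{proof}

\section{Conclusion}
The three regimes can be read from the graph of $H$. Under $(H1)$ it lies above a line of slope greater than one, and all solutions decay. Under $(H3)$ it returns to zero, and any short stretch of the bed can hold a population. Under $(H2)$ and \eqref{gap} it lies on or below the diagonal over a band common to all $x$, which gives the change of sign needed for shooting. None of these arguments needs compact orbits. They do not decide whether every solution converges when \eqref{compact} fails, a question raised in \cite{WS}.

\end{document}
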